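\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=1.08in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}

\title[Quasi-multiplicative classes of every index]{A closed formula for the quasi-multiplicative classes of permutation polynomials of every index}
\author{Claude}
\date{Autonomous unpublished manuscript}

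\begin{document}
\begin{abstract}
For every prime power $q$ and every divisor $\ell$ of $q-1$, we express the number of quasi-multiplicative classes of permutation polynomials of $\F_q$ of exact index $\ell$ as an explicit divisor sum. Fan obtained closed forms for odd prime $\ell$ and for $\ell=4$, and for general $\ell$ a formula indexed by double cosets of $S_\ell$. He also showed that the count is a quasi-polynomial in $s=(q-1)/\ell$ whose period divides $\ell$ or $2\ell$. We prove that for $\ell\geqslant2$ the least period is exactly $\rad(\ell)$ if $\ell$ is odd and $2\rad(\ell)$ if $\ell$ is even, and that only the powers $s^{m-1}$ with $m\mid\ell$ appear. The automorphism group of a permutation polynomial vanishing at $0$ is cyclic. We decide which orders occur, count the classes of each order, and find all double cosets that carry no class. Finally, we evaluate the individual numbers of permutation binomials of index four for $q\equiv9\pmod{16}$, the case left open by Fan.
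\end{abstract}
\maketitle

\section{Introduction}

\subsection{Permutation polynomials of given index}
Fix a prime power $q$ and put $n:=q-1$. Polynomials over $\F_q$ are taken reduced modulo $X^q-X$, and a \emph{permutation polynomial} (PP) is one that acts bijectively on $\F_q$.

\begin{definition}
A nonconstant polynomial $F$ has \emph{exact index} $\ind(F)=\ell$ if $\ell$ is the smallest divisor of $n$ such that the exponents of $F-F(0)$ lie in one residue class modulo $n/\ell$. The polynomials $uF(vX^d)$, with $u,v\in\F_q^*$ and $d\geqslant1$ prime to $n$, form the \emph{quasi-multiplicative} (QM) \emph{class} of $F$.
\end{definition}

The index, the permutation property and the condition $F(0)=0$ are constant on QM classes. As in \cite{Fan}, let $\mathfrak Q_\ell(q)$ count the classes of PPs of exact index $\ell$ with $F(0)=0$, let $\mathfrak R_\ell(q)$ count those with $F(0)\ne0$, and let $\mathfrak A_\ell(q)$ be the sum of the two.

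The number $\mathfrak R_\ell(q)$ comes from a free action and is known in closed form \cite{Fan,LGW}. The difficulty lies in $\mathfrak Q_\ell(q)$. Fan \cite[Theorems 1--3]{Fan} writes it as a sum, over double cosets in $S_\ell$, of numbers of solutions of systems of congruences. He evaluates this sum when $\ell$ is an odd prime or $4$, and in general he obtains the leading coefficient and an upper bound for the period. Here we evaluate $\mathfrak Q_\ell(q)$ for all $\ell$ and determine the period.

\subsection{Main results}
In what follows $\ell\mid n$, $s:=n/\ell$, and $\gamma$ generates $\F_q^*$. We abbreviate $\Z/k\Z$ to $\Z_k$.

For a PP $F$ with $F(0)=0$, let $\Aut(F)$ be the group of substitutions $x\mapsto vx^d$ that transform $F$ into a constant multiple of itself. A PP of the form $F=Xh(X^s)$ with $h(1)=1$ is called \emph{normalized}. It \emph{induces} the permutation $\sigma$ of $\Z_\ell$ given by $F(\gamma^x)^s=\gamma^{s\sigma(x)}$, and $\sigma(0)=0$. Our first theorem says which symmetries and which induced permutations exist.

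\begin{maintheorem}\label{thm:A}
Let $\ell\mid q-1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $F$ is a PP of exact index $\ell$ with $F(0)=0$, then $\Aut(F)$ is cyclic of order $Ls$ for some $L\mid\ell$.
\item Let $\ell=mL$. The order $Ls$ occurs in \textup{(1)} if and only if every prime $r\mid L$, with $b:=v_r(L)$, satisfies at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r$ is odd and $r\mid s$;
\item $r=2$, and either $4\mid s$, or $m$ and $s$ are even, or $m$ is even and $b=1$;
\item some prime $p\mid m$ has $p\nmid Ls$ and $p\equiv1\pmod{r^b}$.
\end{enumerate}
There are exactly five exceptions: $L=1$ does not occur when
\[(q,\ell)\in\{(3,2),\,(4,3),\,(5,2),\,(5,4),\,(9,2)\}.\]
\item A permutation $\sigma$ of $\Z_\ell$ fixing $0$ is induced by no normalized PP of exact index $\ell$ if and only if either $(q,\ell)=(5,2)$, or $s=1$ and $\sigma(x+\ell/p)-\sigma(x)$ is independent of $x$ for some prime $p\mid\ell$.
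\end{enumerate}
\end{maintheorem}

In particular, if $s\geqslant2$ and $(q,\ell)\ne(5,2)$, every double coset in the classification \cite[Theorem~1(2)]{Fan} carries a class.

Two quantities enter the class number formula. For $m\mid n$ put
\[
 \N(m):=(m-1)!\left(\frac nm\right)^{m-1}\frac{\varphi(n/m)}{\varphi(n)}.
\]
For positive integers $m,L,s$ put $w(m,L,s):=\prod_{p\mid mL}w_p$. Here $p$ runs over primes, $a:=v_p(m)$, $b:=v_p(L)$, $c:=v_p(s)$, and
\begin{equation}\label{eq:wp}
 w_p:=\begin{cases}
 1+p^a\bigl(\gcd(L,p-1)-1\bigr),& b=0,\ c=0,\\
 1,& b=0,\ c\geqslant1,\\
 p^{b-1},& p\text{ odd},\ b\geqslant1,\ c=0,\\
 p^{b},& p\text{ odd},\ b\geqslant1,\ c\geqslant1,\\
 1+\epsilon\,2^a,& p=2,\ b=1,\ c=0,\\
 2^{b+c-2}\bigl(1+\epsilon(2^a+1)\bigr),& p=2,\ b\geqslant1,\ c\leqslant1,\ b+c\geqslant2,\\
 2^b,& p=2,\ b\geqslant1,\ c\geqslant2,
 \end{cases}
\end{equation}
where $\epsilon:=1$ for even $m$ and $\epsilon:=0$ for odd $m$. Note that $w(m,1,s)=1$.

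\begin{maintheorem}\label{thm:B}
Let $q$ be any prime power and $\ell$ any divisor of $q-1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Summing over the ordered factorizations of $\ell$ into three positive integers,
\begin{equation}\label{eq:main}
 \mathfrak Q_\ell(q)=\frac1\ell\sum_{jLm=\ell}\mu(j)\,j\,\varphi(L)\,w(m,L,js)\,\N(m).
\end{equation}
\item Let $\ell=mL$. Among these classes, the number with automorphism group of order $Ls$ is
\[
 \frac1m\sum_{i\mid m}\sum_{j\mid L}\mu(i)\mu(j)\,w\Bigl(\frac mi,\frac{iL}j,js\Bigr)\,\N\Bigl(\frac mi\Bigr).
\]
\item The number of QM classes of all PPs of $\F_q$ is
\[
 \frac{(n-1)!}{\varphi(n)}+\frac1n\sum_{Lm=n}\varphi(L)\,w(m,L,1)\,\N(m).
\]
\end{enumerate}
\end{maintheorem}

Now fix $\ell$ and let $q$ vary. A positive integer $P'$ is a \emph{period} of a count if, on each residue class of $s$ modulo $P'$, one polynomial in $s$ gives the count whenever $\ell s+1$ is a prime power. Let $\rad(\ell)$ be the product of the primes dividing $\ell$.

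\begin{maintheorem}\label{thm:C}
Let $\ell\geqslant2$. Put $P:=\rad(\ell)$ if $\ell$ is odd and $P:=2\rad(\ell)$ if $\ell$ is even.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are pairwise distinct polynomials $Q_g\in\mathbb Q[X]$, one for each divisor $g$ of $P$, such that $\mathfrak Q_\ell(q)=Q_{\gcd(s,P)}(s)$. They involve only the monomials $X^{m-1}$ with $m\mid\ell$.
\item The periods of $\mathfrak Q_\ell$, and those of $\mathfrak A_\ell$, are exactly the multiples of $P$. The periods of $\mathfrak R_\ell$ are exactly the multiples of $\rad(\ell)$.
\end{enumerate}
\end{maintheorem}

The bound of \cite[Theorem~2(3)]{Fan} for the period of $\mathfrak Q_\ell$, which is $\ell$ for odd $\ell$ and $2\ell$ for even $\ell$, is therefore attained only for squarefree $\ell$.

The last result concerns $\ell=4$. Put $\zeta:=\gamma^s$ and $\mu_4:=\langle\zeta\rangle$. Let $B_t$ count the $b\in\F_q^*$ for which $u\mapsto u^t(u+b)^s$ permutes $\mu_4$; it depends only on $t$ modulo $4$. If $t\geqslant1$ is prime to $s$, then $B_t$ is the number of PPs $X^t(X^s+b)$ with $b\ne0$, by the cyclotomic criterion \cite{AW,WL}. Fan evaluates these numbers except when $q\equiv9\pmod{16}$. In that case $t$ is odd, and he obtains only $B_1+B_3$ \cite[Theorem~4(1) and Remark~6.9]{Fan}. We supply the difference. Let $\psi$ be the multiplicative character with $\psi(\gamma)=i$ and $\psi(0)=0$, and let $J:=\sum_{x\in\F_q}\psi(x)\psi(1-x)$.

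\begin{maintheorem}\label{thm:D}
Let $q\equiv9\pmod{16}$, and let $C$ be the smooth projective curve of genus two given by
\[
 y^2=x\bigl(2-(1+\zeta)\gamma x^2\bigr)\bigl(1+\zeta-2\zeta\gamma x^2\bigr).
\]
With $a_q(C):=q+1-|C(\F_q)|$,
\[
 B_1-B_3=-\im\bigl(\overline{\psi(1-\zeta)}\,J\bigr)-\tfrac14\,a_q(C).
\]
\end{maintheorem}

\subsection{Outline of the proofs}
After taking discrete logarithms, a PP vanishing at $0$ determines, up to a constant factor, an $n$-cycle $\rho$ on $\Z_n$. QM equivalence becomes conjugation by the affine group $A$. Both the automorphism group and the index can be read off from the single cyclic group $\langle\rho\rangle\cap A$, so no condition on coefficients has to be imposed. We then count in the opposite order: first the cyclic semiregular subgroups of $A$ containing a given group of translations, of which there are $w(m,L,s)$, and then the $n$-cycles above each of them. This gives Theorem~\ref{thm:B}. Theorem~\ref{thm:C} follows by examining two coefficients of \eqref{eq:main}. For Theorem~\ref{thm:A} we show in addition that, with five exceptions, every cyclic semiregular subgroup of $A$ is the full stabilizer of some $n$-cycle.

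\subsection{Relation to previous work}
The closest work is \cite{Fan}, which poses the counting problem and also uses Burnside's lemma and M\"obius inversion. Our proofs do not depend on its results. The term QM equivalence is due to Wu, Yuan, Ding and Ma \cite{WYDM}. The passage from PPs of bounded index to permutation groups goes back to Wan and Lidl \cite{WL} and was developed by Bors and Wang \cite{BW}. Li, Guan and Wu \cite{LGW} counted the PPs of exact index $\ell$ without identifications.

Counting $n$-cycles up to rotations and reflections is the classical polygon problem of Golomb and Welch \cite{GW}, and our count follows the same principle. Related double coset counts for permutations of $\Z_n$ arise in Fripertinger's enumeration of tone rows \cite{Fri}. The cycle structure of affine maps of $\Z_n$ is well understood: see Hull and Dobell \cite{HD} for $n$-cycles, Wei and Xu \cite{WX} for the cycle index, and Giudici, Morgan and Xu \cite{GMX} for semiregular elements when $n$ is a power of $2$. We claim no novelty for Lemma~\ref{lem:local}, which is of this kind. What is added here is the count with a prescribed translation subgroup and its consequences for the index.

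The proof of Theorem~\ref{thm:D} uses Fan's Fourier expansion and the substitutions he made for $q\equiv5\pmod8$ \cite[\S6]{Fan}; the curve $C$ is a twist of his curve of genus two. Binomials of index two and three were counted in \cite{OB}. We do not treat the coarser equivalence of Hou and Pallozzi Lavorante \cite{HPL}, which also allows Frobenius twists.

\subsection{Organization}
Section~\ref{sec:cycles} sets up the correspondence with $n$-cycles, and Section~\ref{sec:affine} counts semiregular affine groups. Theorem~\ref{thm:A} is proved in Section~\ref{sec:orbits}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:count}, and Theorem~\ref{thm:D} in Section~\ref{sec:binomial}.

\section{Exact index and $n$-cycles}\label{sec:cycles}
Let $A$ be the group of affine permutations $x\mapsto dx+t$ of $\Z_n$; we call $d$ the \emph{multiplier}. Write $\tau_t$ for translation by $t$, $T$ for the group of translations, and $T_s=\langle\tau_{n/s}\rangle$ for its subgroup of order $s$. A permutation is \emph{semiregular} if all its cycles have the same length, and we use the same word for the group it generates.

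PPs $F$ with $F(0)=0$ correspond to permutations $f$ of $\Z_n$ by the rule $F(\gamma^x)=\gamma^{f(x)}$. Put $\rho_F:=f^{-1}\tau_1f$. For any $n$-cycle $\rho$ put
\[
 H_\rho:=\langle\rho\rangle\cap A.
\]
This group is cyclic and semiregular, and its order divides $n$.

\begin{proposition}[Classes as orbits of cycles]\label{prop:dictionary}
The map $F\mapsto\rho_F$ induces a bijection from the QM classes of PPs vanishing at $0$ onto the orbits of $A$ acting on $n$-cycles by conjugation. For $\rho=\rho_F$, the stabilizer of $\rho$ is $H_\rho\cong\Aut(F)$, and
\[
 \ind(F)=n/|H_\rho\cap T|.
\]
In particular, $\ind(F)\mid\ell$ if and only if $T_s\subseteq H_\rho$.
\end{proposition}

\begin{proof}
The QM class of $F$ corresponds to the double coset $TfA$. Every $n$-cycle is conjugate to $\tau_1$, whose centralizer is $T$. Hence $Tf\mapsto f^{-1}\tau_1f$ is a bijection from cosets to $n$-cycles, and replacing $f$ by $f\alpha$ replaces $\rho$ by $\alpha^{-1}\rho\alpha$. The stabilizer of $Tf$ in $A$ is $\Aut(F)$ by definition, and it equals $A\cap f^{-1}Tf=H_\rho$.

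The translation $\tau_\ell$ lies in this stabilizer exactly when $F(\gamma^\ell X)$ is a multiple of $F$. Comparing coefficients, this means that $\gamma^{\ell e}$ is the same for all exponents $e$ of $F$, that is, that these exponents are congruent modulo $s$. The least such divisor $\ell$ of $n$ is $n/|H_\rho\cap T|$.
\end{proof}

\begin{lemma}[Cycles above a semiregular group]\label{lem:roots}
Let $n=km$, and let $\alpha$ be a semiregular permutation of $\Z_n$ of order $k$. Exactly $k^{m-1}(m-1)!$ of the $n$-cycles satisfy $\rho^m=\alpha$, and exactly $\varphi(k)k^{m-1}(m-1)!$ satisfy $\alpha\in\langle\rho\rangle$.
\end{lemma}

\begin{proof}
If $\rho^m=\alpha$, the points $x_i:=\rho^i(0)$, $0\leqslant i<m$, represent the $m$ cycles of $\alpha$. Conversely, each ordered system of representatives with $x_0=0$ defines one such $\rho$ through $\rho^{i+mj}(0)=\alpha^j(x_i)$. There are $k^{m-1}(m-1)!$ systems. Finally, $\alpha\in\langle\rho\rangle$ if and only if $\rho^m$ is one of the $\varphi(k)$ generators of $\langle\alpha\rangle$.
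\end{proof}

\section{Semiregular affine groups}\label{sec:affine}

\subsection{Prime power modulus}
In this subsection $p$ is a prime, $a\geqslant0$, $\kappa\geqslant1$ and $N:=a+\kappa$. Put $\delta:=2$ if $p=2$, $a=0$ and $\kappa\geqslant2$, and put $\delta:=1$ otherwise.

\begin{lemma}\label{lem:local}
An affine permutation $\alpha(x)=dx+t$ of $\Z_{p^N}$ is semiregular of order $p^\kappa$ if and only if it is of one of two mutually exclusive kinds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $d\equiv1\pmod{p^{a+\delta}}$ and $v_p(t)=a$;
\item $p=2$, $a\geqslant1$, $t$ is odd and $\gcd(d+1,2^N)=2^{a+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d\not\equiv1\pmod p$, then $\alpha$ has a fixed point. So assume $d\equiv1\pmod p$, and represent $d$ by an integer with $0<d<p^N$. With $[j]:=1+d+\dots+d^{j-1}$ we have
\[
 \alpha^j(x)-x=[j]\bigl((d-1)x+t\bigr).
\]

Suppose that $p$ is odd, or that $p=2$ and $d\equiv1\pmod4$. Then $v_p([j])=v_p(j)$, so the cycle through $x$ has length $p^N/\gcd((d-1)x+t,p^N)$. These lengths all equal $p^\kappa$ exactly when $v_p((d-1)x+t)=a$ for all $x$, that is, when $v_p(t)=a$ and $p^{a+1}\mid d-1$. Together with the assumption on $d$, this is (I).

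Suppose that $p=2$ and $d\equiv3\pmod4$. If $t$ is even, then $\alpha$ has a fixed point. If $t$ is odd, so is $(d-1)x+t$. Moreover $[j]$ is odd for odd $j$, and $v_2([j])=v_2(j)+v_2(d+1)-1$ for even $j$. Every cycle therefore has length $2^{N+1}/\gcd(d+1,2^N)$. This equals $2^\kappa$ exactly in case (II).
\end{proof}

\begin{lemma}[The local factors]\label{lem:localcount}
Write $\kappa=b+c$ with $b,c\geqslant0$, and consider the maps of Lemma~\ref{lem:local} with $d^{p^b}=1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Their number is $\varphi(p^\kappa)w_p$, with $w_p$ as in the last six lines of \eqref{eq:wp}.
\item Let $b\geqslant1$. One of them has a multiplier of order exactly $p^b$ if and only if $c\geqslant\delta$, or $p=2$, $a\geqslant1$ and $b=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multipliers of kind (I) form a cyclic group of order $p^{\kappa-\delta}$. Those with $d^{p^b}=1$ form its subgroup of order $p^{\min(b,\kappa-\delta)}$, and each comes with $\varphi(p^\kappa)$ values of $t$.

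For kind (II), $-d$ runs over the generators of the group of units congruent to $1$ modulo $2^{a+1}$, which is cyclic of order $2^{\kappa-1}$. So there are $\varphi(2^{\kappa-1})$ multipliers, each of order $\max(2,2^{\kappa-1})$ and each with $2^{N-1}=2^a\varphi(2^\kappa)$ values of $t$. They satisfy $d^{2^b}=1$ exactly when $b\geqslant1$ and $c\leqslant1$. The total, divided by $\varphi(p^\kappa)$, is thus
\[
 p^{\min(b,\kappa-\delta)}+\begin{cases}2^a\varphi(2^{\kappa-1}),&p=2,\ a\geqslant1,\ b\geqslant1,\ c\leqslant1,\\0,&\text{otherwise},\end{cases}
\]
and in each case this is the value in \eqref{eq:wp}.

For (2), kind (I) attains the order $p^b$ exactly when $c\geqslant\delta$. Kind (II) attains it exactly when $a\geqslant1$ and either $c=1$, or $c=0$ and $b=1$. The case $a\geqslant1$, $c=1$ is already covered by $c\geqslant\delta$.
\end{proof}

\subsection{Arbitrary modulus}

\begin{proposition}[Number of semiregular groups]\label{prop:groups}
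Let $n=mLs$. The number of cyclic semiregular subgroups of $A$ of order $Ls$ that contain $T_s$ is $w(m,L,s)$. One of them meets $T$ exactly in $T_s$ if and only if every prime $r\mid L$ satisfies \textup{(a)}, \textup{(b)} or \textup{(c)} of Theorem~\ref{thm:A}\textup{(2)}.
\end{proposition}

\begin{proof}
Put $k:=Ls$. Let $\alpha\in A$ be semiregular of order $k$, with multiplier $d$. Then $\langle\alpha\rangle\supseteq T_s$ if and only if $\alpha^L$ is a translation, that is, $d^L=1$. Likewise $\langle\alpha\rangle\cap T=T_s$ if and only if $d$ has order exactly $L$.

By the Chinese remainder theorem, $A$ is the product of the affine groups of the rings $\Z_{p^{v_p(n)}}$. Write $\alpha_p$ and $d_p$ for the components of $\alpha$ and $d$. We claim that $\alpha\in A$ is semiregular of order $k$ with $d^L=1$ if and only if, for each prime $p\mid n$,
\begin{enumerate}[label=(\roman*)]
\item when $p\mid k$, the map $\alpha_p$ is semiregular of order $p^{v_p(k)}$ and $d_p^{\,p^{v_p(L)}}=1$;
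\item when $p\nmid k$, we have $\alpha_p^L=1$.
\end{enumerate}
These conditions are sufficient, because the length of a cycle of $\alpha$ is the least common multiple of the lengths of its components.

For necessity, first let $p\mid k$. The element $\alpha^{k/p}$ has order $p$ and no fixed point. Each of its components at a prime $r\ne p$ acts on a set of size prime to $p$, and so has a fixed point. Hence $\alpha_p^{k/p}$ has none, and neither has $\alpha_p$. It follows that $d\equiv1\pmod p$, so $\alpha_p$ and $d_p$ have $p$-power order. The cycle lengths of $\alpha_p$ are then powers of $p$ that divide $k$ but not $k/p$, which gives (i). If $p\nmid k$, then $\alpha_p^L$ is a translation of $\Z_{p^{v_p(n)}}$ of order dividing $s$, and is therefore trivial. This proves the claim.

Lemma~\ref{lem:localcount} counts the choices in (i). In (ii) we have $v_p(n)=v_p(m)=:a$ and $p\nmid L$, so there are $\gcd(L,p-1)$ multipliers with $d_p^L=1$. The multiplier $1$ allows only the identity. Any other is incongruent to $1$ modulo $p$; then each of the $p^a$ maps with that multiplier has a fixed point, is conjugate to $x\mapsto d_px$, and satisfies (ii). This gives the first line of \eqref{eq:wp}. Altogether there are $\varphi(k)w(m,L,s)$ elements $\alpha$, and each subgroup has $\varphi(k)$ generators.

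Finally, the components of $\alpha$ may be chosen independently, and the order of $d$ is the least common multiple of the orders of the $d_p$. In (ii) the order of $d_p$ divides $\gcd(L,p-1)$ and can equal it. In (i) it is a power of $p$. So the order $L$ is attainable exactly when every prime power $r^{v_r(L)}$ is supplied either by a prime $p\nmid k$, which is (c), or by the component at $r$. By Lemma~\ref{lem:localcount}(2), the latter is (a) for odd $r$ and (b) for $r=2$.
\end{proof}

\section{The orbit structure}\label{sec:orbits}

\subsection{Automorphism groups}

\begin{proposition}[Realization of stabilizers]\label{prop:realize}
Let $H\leqslant A$ be cyclic and semiregular of order $k$. There is no $n$-cycle $\rho$ with $H_\rho=H$ if and only if $H=T_k$ and
\[
 (n,k)\in\{(2,1),\,(3,1),\,(4,1),\,(4,2),\,(8,4)\}.
\]
\end{proposition}

\begin{proof}
The listed cases are indeed exceptions. For $n\leqslant3$ every permutation is affine, and for $n=4$ the square of every $4$-cycle is affine. For $(n,k)=(4,2)$ and $(8,4)$, Lemma~\ref{lem:roots} gives $2$ and $8$ cycles $\rho$ with $T_k\subseteq\langle\rho\rangle$. They are the maps $x\mapsto dx+t$ with $d\equiv1\pmod4$ and $t$ odd, so all of them are affine.

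For the converse let $H=\langle\alpha\rangle$ and $m:=n/k$. If $m=1$, take $\rho=\alpha$. Let $m\geqslant2$, and let $Z$ be the set of $n$-cycles with $\rho^m=\alpha$. For $\rho\in Z$ we have $H_\rho\neq H$ exactly when $\rho^{m/r}\in A$ for some prime $r\mid m$.

\emph{The case $m\geqslant5$.} If $\beta\in A$ equals $\rho^{m/r}$ for some $\rho\in Z$, then $\beta$ is semiregular of order $rk$; in particular $\beta$ determines $r$. By Lemma~\ref{lem:roots}, the number of such $\rho$ is
\[
 (rk)^{m/r-1}(m/r-1)!=\frac{|Z|}{k^{m-m/r}\,\Pi_r},\qquad \Pi_r:=\prod_{1\leqslant i\leqslant m,\ r\nmid i}i.
\]
Since $m-m/r\geqslant2$ and $|A|=n\varphi(n)\leqslant k^2m\varphi(m)$, it is enough to check that $\Pi_r>m\varphi(m)$ for each prime $r\mid m$. For odd $r$ we have $\Pi_r\geqslant2(m-2)(m-1)>m(m-1)$. For $r=2$ and $m\geqslant8$ we have $\Pi_2\geqslant(m-3)(m-1)>m^2/2\geqslant m\varphi(m)$. For $r=2$ and $m=6$ the inequality reads $15>12$.

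\emph{The case $m\in\{2,3,4\}$.} Let $r$ be the prime dividing $m$, and assume that $\rho^{m/r}\in A$ for all $\rho\in Z$. If $k=1$ we are in a listed case, so let $k\geqslant2$. Choose $\rho\in Z$ and an $H$-orbit $O$, and put $\beta:=\rho^{m/r}$ and $O':=\beta^{-1}O$. Then $O'\neq O$, because $\rho$ permutes the $m$ orbits cyclically. Let $g$ act as $\alpha$ on $O$ and trivially elsewhere. It commutes with $\alpha$, so $g\rho g^{-1}\in Z$, and therefore
\[
 h:=\beta^{-1}g\beta g^{-1}\in A.
\]
This map acts as $\alpha$ on $O'$, as $\alpha^{-1}$ on $O$, and trivially elsewhere.

We use the following fact. If an affine map with multiplier $d$ has exactly $n/r$ fixed points, they form a residue class modulo $r$, and $r(d-1)=0$. The map then moves each point by a multiple of $n/r$, so its cycles have length at most $r$.

If $m=4$, then $h$ has $n/2$ fixed points, so $O\cup O'$ is a residue class modulo $2$. By the proof of Lemma~\ref{lem:roots}, varying $\rho$ makes $O'$ any of the three other orbits. This is a contradiction.

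If $m=3$, then $h$ has $n/3$ fixed points and a cycle of length $k$, so $n\in\{6,9\}$. The value $9$ is excluded because $n+1$ is a prime power. For $n=6$ we have $|Z|=8$, whereas $A$ is dihedral and contains only two $6$-cycles. This is again a contradiction.

If $m=2$, then $h\alpha$ is trivial on $O$ and equals $\alpha^2$ on $O'$. By the fact above, $\alpha^2$ has order at most $2$, so $(n,k)$ is $(4,2)$ or $(8,4)$. Every unit modulo $4$ or $8$ has square $1$, and $\rho\in A$. Hence $\alpha=\rho^2$ is a translation and $H=T_k$.
\end{proof}

\subsection{Induced permutations}

\begin{proposition}\label{prop:induced}
Let $s\geqslant2$ and $(q,\ell)\ne(5,2)$. Every permutation $\sigma$ of $\Z_\ell$ fixing $0$ is induced by a normalized PP of exact index $\ell$.
\end{proposition}

\begin{proof}
The normalized PPs inducing $\sigma$ correspond to the maps $f\colon\Z_n\to\Z_n$ with
\[
 f(0)=0,\qquad f(x+\ell)=f(x)+\ell,\qquad f(x)\equiv\sigma(x)\pmod\ell.
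\]
There are $s^{\ell-1}$ such maps, and all are bijective. By Proposition~\ref{prop:dictionary}, the index is less than $\ell$ exactly when $f(x+\ell/p)-f(x)$ is a constant $e$ for some prime $p\mid\ell$. Then $pe=\ell$ in $\Z_n$ and $e\equiv\sigma(\ell/p)\pmod\ell$, which leaves at most $\gcd(p,s)$ values of $e$. Given $e$, the map $f$ is determined by its values at $1,\dots,\ell/p-1$. So at most
\[
 \sum_{p\mid\ell}\gcd(p,s)\,s^{\ell/p-1}
\]
maps have smaller index. For $\ell\geqslant3$ this is at most $\sum_{p\mid\ell}s^{\ell/p}$, which is less than $s^{\ell-1}$ because the exponents are distinct and at most $\ell-2$. For $\ell=2$ we have $s\geqslant3$, so $\gcd(2,s)<s$. For $\ell=1$ the sum is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) is contained in Proposition~\ref{prop:dictionary}. By the same proposition, the order $Ls$ occurs exactly when some cyclic semiregular $H\leqslant A$ of order $Ls$ with $H\cap T=T_s$ has the form $H_\rho$. Part (2) therefore follows from Propositions~\ref{prop:groups} and~\ref{prop:realize}. The exceptional groups consist of translations, so for them $L=1$ and $(q,\ell)=(n+1,n/k)$.

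For (3), Proposition~\ref{prop:induced} leaves two cases. If $(q,\ell)=(5,2)$, the only normalized PPs are $X$ and $X^3$, which have index $1$. If $s=1$, then $f=\sigma$, and the stated condition says that its index is less than $\ell$.
\end{proof}

\section{Counting the classes}\label{sec:count}

\subsection{The class number formula}

\begin{proposition}\label{prop:cyclecount}
Let $n=mLs$. The number of $n$-cycles $\rho$ such that $T_s\subseteq H_\rho$ and $Ls$ divides $|H_\rho|$ is $\varphi(n)\,w(m,L,s)\,\N(m)$.
\end{proposition}

\begin{proof}
For such a cycle, $H_\rho$ has a unique subgroup of order $Ls$, and this subgroup contains $T_s$. It is therefore one of the $w(m,L,s)$ groups of Proposition~\ref{prop:groups}. By Lemma~\ref{lem:roots}, each of these groups lies in $\langle\rho\rangle$ for exactly $\varphi(n/m)(n/m)^{m-1}(m-1)!=\varphi(n)\N(m)$ cycles $\rho$.
\end{proof}

\begin{theorem}[Classes of index dividing $\ell$]\label{thm:dividing}
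For every $\ell\mid n$,
\[
 \sum_{\ell'\mid\ell}\mathfrak Q_{\ell'}(q)=\frac1\ell\sum_{Lm=\ell}\varphi(L)\,w(m,L,s)\,\N(m).
\]
\end{theorem}

\begin{proof}
The orbit of $\rho$ has $n\varphi(n)/|H_\rho|$ elements. By Proposition~\ref{prop:dictionary}, the left side is the sum of $|H_\rho|/(n\varphi(n))$ over all $\rho$ with $T_s\subseteq H_\rho$. For these $\rho$,
\[
 |H_\rho|=s\sum_{L\,\mid\,(|H_\rho|/s)}\varphi(L).
\]
Interchange the two summations and apply Proposition~\ref{prop:cyclecount}.
\end{proof}

\subsection{Nonzero constant term}
For completeness we rederive the known formula \cite[Theorem~2(2)]{Fan}, \cite{LGW}, in the form
\begin{equation}\label{eq:R}
 \mathfrak R_\ell(q)=\sum_{m\mid\ell}\mu(\ell/m)\,\N(m).
\end{equation}
Each class with nonzero constant term contains polynomials $1+F$ with $F(0)=0$. Two of these are equivalent exactly when the associated permutations $f$ lie in the same coset $fA$. By Lemma~\ref{lem:roots} applied to $\tau_m$, there are $n\varphi(n)\N(m)$ permutations $f$ of index dividing $m$. They form $\N(m)$ cosets, and M\"obius inversion gives \eqref{eq:R}.

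\begin{proof}[Proof of Theorem~\ref{thm:B}]
Replacing $\ell$ by $\ell/j$ replaces $s$ by $js$ and does not change $\N(m)$. So (1) is the M\"obius inverse of Theorem~\ref{thm:dividing}.

For (2), consider for each $n$-cycle $\rho$ the product
\[
 \Bigl(\sum_{i\mid m}\mu(i)\,\mathbf 1\bigl[iLs\text{ divides }|H_\rho|\bigr]\Bigr)
 \Bigl(\sum_{j\mid L}\mu(j)\,\mathbf 1\bigl[T_{js}\subseteq H_\rho\bigr]\Bigr).
\]
The first factor is the indicator of $|H_\rho|=Ls$. When this holds, $|H_\rho\cap T|$ divides $Ls$, and the second factor is the indicator of $H_\rho\cap T=T_s$. Sum over $\rho$, using Proposition~\ref{prop:cyclecount} for the triples $(m/i,iL/j,js)$, and divide by the orbit size $m\varphi(n)$.

For (3), take $\ell=n$ in Theorem~\ref{thm:dividing} and add the $\N(n)=(n-1)!/\varphi(n)$ classes with nonzero constant term.
\end{proof}

\subsection{The least period}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
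For $m\mid\ell$ we have
\begin{equation}\label{eq:N}
 \N(m)=s^{m-1}\cdot\frac{(m-1)!}{m}\Bigl(\frac\ell m\Bigr)^{m-1}\prod_{p\mid m,\ p\nmid\ell s/m}\frac p{p-1}.
\end{equation}
The coefficient of $s^{m-1}$ here depends on $s$ only through the set of primes $p\mid\ell$ that divide $s$. By \eqref{eq:wp}, $w(m,L,js)$ depends only on this set and, when $L$ is even, on whether $4\mid s$. Thus \eqref{eq:main} and \eqref{eq:R} give
\[
 \mathfrak Q_\ell(q)=Q_g(s),\qquad\mathfrak R_\ell(q)=R_g(s),\qquad g=\gcd(s,P),
\]
where $Q_g$ and $R_g$ are combinations of the $X^{m-1}$ with $m\mid\ell$, and $R_g$ depends only on $\rad(g)$.

The coefficient of $X^{\ell-1}$ in $Q_g$ is
\[
 \frac{(\ell-1)!}{\ell^2}\prod_{p\mid\ell,\ p\nmid g}\frac p{p-1},
\]
and in $R_g$ it is $\ell$ times as large. A nonempty product of this form determines its set of primes: the largest one is the largest prime factor of the reduced numerator, and it can be removed and the argument repeated. Hence each of $Q_g$, $R_g$ and $Q_g+R_g$ determines $\rad(g)$.

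Two different divisors of $P$ with the same radical exist only for even $\ell$, and they have the form $2g_0$ and $4g_0$ with $g_0$ odd. To separate them, consider the coefficient of $X^{\ell/2-1}$. By \eqref{eq:main} and \eqref{eq:N} it equals $w(\ell/2,2,s)-2$ times a positive number that depends only on $\rad(g)$. The factors of $w(\ell/2,2,s)$ at odd primes are positive and agree for the two divisors. The factor at $2$ is $2$ when $4\mid s$, and it is $1$ or $2^a+2$ when $s\equiv2\pmod4$. So the $Q_g$ are pairwise distinct, and so are the $Q_g+R_g$. This proves (1), and shows that the numbers named in (2) are periods.

Conversely, let $P'$ be a period of $\mathfrak Q_\ell$. Every prime factor of $P$ divides $\ell$, so both $1$ and $\ell P'+1$ are prime to $\ell PP'$. By Dirichlet's theorem, each of the classes $s\equiv0$ and $s\equiv P'\pmod{PP'}$ contains infinitely many $s$ with $\ell s+1$ prime. Both classes lie in the class $0$ modulo $P'$, so $Q_P=Q_{\gcd(P',P)}$. Therefore $P\mid P'$. The same argument applies to $\mathfrak A_\ell$, and for $\mathfrak R_\ell$ it gives $\rad(\ell)\mid P'$.
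\end{proof}

\subsection{Special indices}

\begin{corollary}\label{cor:special}
Let $\ell\geqslant2$, and put $\varphi^*(k):=\sum_{j\mid k}\mu(j)\varphi(k/j)$. If $P\mid s$, then
\[
 \mathfrak Q_\ell(q)=\sum_{m\mid\ell}\varphi^*\Bigl(\frac\ell m\Bigr)\frac{(m-1)!}{m^2}\Bigl(\frac{q-1}m\Bigr)^{m-1}.
\]
If $\ell$ is a power of an odd prime $p$, the only other case is $p\nmid s$, and then
\[
 \mathfrak Q_\ell(q)=\frac{(\ell-1)!}{\ell\varphi(\ell)}\,s^{\ell-1}-\frac p{\ell^2}\Bigl(\frac\ell p-1\Bigr)!\,(ps)^{\ell/p-1}.
\]
\end{corollary}

\begin{proof}
If $P\mid s$, then $w(m,L,js)=L$ and $\varphi(n/m)/\varphi(n)=1/m$ in \eqref{eq:main}. In the second case let $\ell/m=p^b$ with $b\geqslant1$. The sum over $j$ and $L$ in \eqref{eq:main} is then $p^{b-1}\bigl(\varphi(p^b)-p\varphi(p^{b-1})\bigr)$, which is $-1$ for $b=1$ and $0$ for $b\geqslant2$.
\end{proof}

\begin{remark}
For $\ell=p$, Corollary~\ref{cor:special} is the formula of \cite[Theorem~3(1)]{Fan}. For $\ell=4$, \eqref{eq:main} gives $4\mathfrak Q_4(q)=3s^3+s$, $\frac32s^3+2s$ and $\frac32s^3+4$ for $\gcd(s,4)=1,2,4$, in agreement with \cite[Theorem~3(2)]{Fan}. For $\ell=6$ we obtain
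\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l||c|l}
\gcd(s,12)&6\mathfrak Q_6(q)&\gcd(s,12)&6\mathfrak Q_6(q)\\ \hline
1&60s^5+8s^2-3s+1&3&40s^5-\frac83s^2+9s-3\\
2&30s^5+8s^2-\frac32s+1&6&20s^5-\frac83s^2+\frac92s-3\\
4&30s^5+24s^2-\frac32s&12&20s^5+\frac92s
\end{array}
\]
For $q=7$ the indices $1,2,3,6$ contribute $1,1,1,11$ classes vanishing at $0$. Here $A$ is dihedral, and the total $14$ is the number of hexagons up to rotation \cite{GW}.
\end{remark}

\section{Counting binomials}\label{sec:binomial}
Let $q\equiv9\pmod{16}$ and $\ell=4$, so that $s\equiv2\pmod4$. Put $\eta:=\psi^2$ and $\vartheta:=\psi(1-\zeta)$. Then
\[
 \psi(\zeta)=-1,\qquad\psi(-1)=1,\qquad\psi(4)=\eta(2)=1.
\]

\subsection{Fourier expansion}
We recall the expansion of \cite[\S6]{Fan}. No $b\in\mu_4$ contributes to $B_t$. For $b\in\Omega:=\F_q^*\setminus\mu_4$ write $\psi(b+\zeta^j)=i^{v_j}$. Then $b$ contributes exactly when $j\mapsto tj+v_j$ permutes $\Z_4$. For $\mathbf e=(e_0,\dots,e_3)\in\Z_4^4$ put
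\[
 K(\mathbf e):=\sum_{\sigma\in S_4}i^{-\sum_je_j\sigma(j)},\qquad
 S_{\mathbf e}:=\sum_{b\in\Omega}\prod_{j=0}^3\psi^{e_j}(b+\zeta^j),
\]
where $S_4$ permutes $\Z_4$. Let $W_\nu$ be the sum of $K(\mathbf e)S_{\mathbf e}$ over the $\mathbf e$ with $\sum_jje_j=\nu$. Orthogonality of characters gives $B_t=\frac1{256}\sum_\nu i^{t\nu}W_\nu$. Negating $\mathbf e$ shows that $W_3=\overline{W_1}$, so
\begin{equation}\label{eq:diff}
 B_1-B_3=-\tfrac1{64}\im W_1.
\end{equation}

Adding a constant to $\sigma$ shows that $K(\mathbf e)=0$ unless $\sum_je_j=0$. The sixteen tuples with $\sum_je_j=0$ and $\sum_jje_j=1$ are the cyclic shifts of $0031$, $0112$, $0233$ and $1322$. The substitution $b\mapsto\zeta b$ shows that shifting does not change $S_{\mathbf e}$. The function $K$ is symmetric in the coordinates, changes sign when $1$ is added to every coordinate, and satisfies $K(0031)=2\sum_{x\ne y}i^{x-y}=-8$. Hence
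\begin{equation}\label{eq:W1}
 W_1=32\,(-S_{0031}+S_{0112}+S_{0233}-S_{1322}).
\end{equation}

\subsection{The four sums}

\begin{lemma}\label{lem:sums}
We have
\[
 S_{0031}=\vartheta-\overline\vartheta,\qquad S_{0112}=\overline\vartheta J+\vartheta,\qquad S_{0233}=-\overline{S_{0112}},\qquad\im S_{1322}=-\tfrac12a_q(C).
\]
\end{lemma}

\begin{proof}
The summand of $S_{0031}$ is $\psi(x)$ with $x=(b-\zeta)/(b-1)$, and the sum over all $x\in\F_q^*$ vanishes. The missing points $b=\infty,0,-1,-\zeta$ give $x=1,\zeta,(1-\zeta)^{-1},\zeta(1-\zeta)$, with character values $1,-1,\overline\vartheta,-\vartheta$. This proves the first formula.

For the second put $x=-\zeta(b+\zeta)/(b-\zeta)$. Then
\[
 x(1-x)=(1-\zeta)\frac{(b+\zeta)(b-1)}{(b-\zeta)^2},
\]
so the summand is $\overline\vartheta\,\psi(x(1-x))$ and the complete sum is $\overline\vartheta J$. The missing points $b=\infty,0,-1$ contribute $1,-1,-\vartheta$.

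The substitution $b\mapsto b^{-1}$ gives $S_{0112}=\psi(\zeta)S_{0211}=-\overline{S_{0233}}$, which is the third formula.

For the last put $z=(b+1)/(b+\zeta)$ and $G(z):=(2-(1+\zeta)z)(1+\zeta-2\zeta z)$. Then $(b-1)(b-\zeta)=G(z)/(z-1)^2$. The missing points $b=\infty,0$ contribute $1$ and $-1$, so
\[
 S_{1322}=\sum_{z\in\F_q}\psi(z)\,\eta(G(z)).
\]
Only nonsquares $z$ affect the imaginary part. Each is of the form $\gamma x^2$ for two values of $x$, and $\psi(\gamma x^2)=i\eta(x)$. Therefore
\[
 \im S_{1322}=\frac12\sum_{x\in\F_q}\eta\bigl(xG(\gamma x^2)\bigr).
\]
The roots $1-\zeta$ and $(1-\zeta)/2$ of $G$ are distinct and nonzero, so $xG(\gamma x^2)$ is squarefree of degree five. Thus $C$ has genus two and one point at infinity, and the last sum equals $-a_q(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By \eqref{eq:W1} and Lemma~\ref{lem:sums}, $\im W_1=64\im(\overline\vartheta J)+16\,a_q(C)$. Insert this into \eqref{eq:diff}.
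\end{proof}

\begin{remark}
For $q=9$ and $\gamma=1-\zeta$ one has $\vartheta=i$, $J=3$ and $a_q(C)=-4$, so $B_1-B_3=4$. For $q=73$ and $\gamma=5$ one has $\vartheta=-i$, $J=3+8i$ and $a_q(C)=4$, so $B_1-B_3=-4$. These match the pairs $(B_1,B_3)=(4,0)$ and $(4,8)$ recorded in \cite[Remark~6.9]{Fan}.
\end{remark}

\end{document}
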